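\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\title{\textbf{Levinson's theorem for modular forms,\\ uniformly in the weight and the level}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\def\R{\mathbb{R}}
\def\HH{\mathbb{H}}
\def\la{\lambda_f}
\def\RS{\mathcal{R}}
\def\M{\mathcal{M}}
\def\q{\mathfrak{q}}
\def\eps{\varepsilon}
\def\pl{\preccurlyeq}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a primitive cusp form of weight $k$ and square-free level $N$. We evaluate, with a power saving, the second moment at height $T$ of $L(f,s)$ times an arbitrary Dirichlet polynomial of length $M$, as soon as $N^4(M^4+kM^3)\le T^{1-\eta}$. We deduce that, for every such form, a positive proportion of the zeros up to height $(N^4k)^{1+\eps}$ lie on the critical line once this height is large. The proportion is at least $8.9\%$ beyond a fixed power of $Nk$.
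\end{abstract}

\tableofcontents

\section{Introduction and overview of the results}

A positive proportion of the zeros of $\zeta(s)$ lie on the critical line, by a theorem of Selberg \cite{Se}. Levinson \cite{Le} obtained one third and Conrey \cite{Co2} two fifths. The proportion is now known to exceed two thirds \cite{AF}, by an argument based on pair correlation.

In degree two, let $N_f(T)$ count the non-trivial zeros of $L(f,s)$ with ordinate in $(0,T]$, and let $N_{f,0}(T)$ count those on the critical line. The analogue of Selberg's theorem is due to Hafner \cite{Ha}. Levinson's method requires the second moment of $L(f,s)$ with a mollifier of length $T^\nu$. Farmer \cite{Fa} evaluated it for $\nu<1/6$. Bernard \cite{Be} reached $\nu<\frac{1-2\theta}{4+2\theta}=\frac5{27}$, where $\theta=7/64$ is the exponent of Kim and Sarnak \cite{Ki}, and found the proportion $2.97\%$. With the same length, this was raised in \cite{KRZ} and then to $6.32\%$ in \cite{CFKLT}. Andersen and Thorner \cite{AT} obtained $\nu<\frac14-\frac\theta2=\frac{25}{128}$ and $6.96\%$.

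In all these works $f$ is fixed and $T$ tends to infinity, so they do not say from which height on the critical zeros of a given form appear. In this paper, the weight and the level may be powers of $T$, and the weight may be almost as large as $T$.

Throughout, $f$ is a holomorphic primitive cusp form of even weight $k$, square-free level $N$ and trivial character, with normalised Hecke eigenvalues $\la(n)$. We put $L=\ln T$, and $w$ is a smooth complex-valued function such that
\begin{equation}\label{w}
\operatorname{supp}w\subset[T/4,2T],\qquad w^{(j)}(t)\ll_j (L/T)^j\quad(j\ge0).
\end{equation}
Let $L_\infty(s)=(\sqrt N/2\pi)^s\,\Gamma(s+\frac{k-1}2)$ and
\[
X_{\alpha,\beta,t}=\frac{L_\infty(\frac12-\alpha-it)L_\infty(\frac12-\beta+it)}{L_\infty(\frac12+\alpha+it)L_\infty(\frac12+\beta-it)} .
\]
Given two sequences $(x_a)_{a\le M}$ and $(y_b)_{b\le M}$, we set
\begin{align*}
I_f(\alpha,\beta)&=\int_\R w(t)L(f,\tfrac12+\alpha+it)L(f,\tfrac12+\beta-it)\sum_{a,b\le M}\frac{x_ay_b}{\sqrt{ab}}\Big(\frac ab\Big)^{-it}dt,\\
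\M(\alpha,\beta)&=\sum_{a,b\le M}\frac{x_ay_b}{\sqrt{ab}}\sum_{am=bn}\frac{\la(m)\la(n)}{m^{\frac12+\alpha}n^{\frac12+\beta}} .
\end{align*}
The last series converges for $\Re(\alpha+\beta)>0$ and is continued by formula \eqref{M} below.

\begin{theorem}\label{th1}
Let $\eta>0$ and $C\ge1$. Suppose that $M\ge1$ and
\begin{equation}\label{range}
N^4\,(M^4+kM^3)\le T^{1-\eta}.
\end{equation}
If $|x_a|,|y_a|\le C\tau(a)^C$, $|\alpha|,|\beta|\le1$ and $|\Re\alpha|,|\Re\beta|\le C/L$, then
\[
I_f(\alpha,\beta)=\int_\R w(t)\big[\M(\alpha,\beta)+X_{\alpha,\beta,t}\,\M(-\beta,-\alpha)\big]dt+O(T^{1-\eta/3}).
\]
The implied constant depends only on $\eta$, $C$ and the constants in \eqref{w}.
\end{theorem}

For bounded level, the admissible length is $T^{-\eps}\min\{T^{1/4},(T/k)^{1/3}\}$. Thus the range $\nu<1/4$, obtained in \cite{Be,AT} for a fixed form under the hypothesis $\theta=0$, holds unconditionally for all $k\le T^{1/4}$. A mollifier of polynomial length is still available when $k=T^{1-\eps}$, and this leads to our main result on zeros.

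\begin{theorem}\label{th2}
For every $\eps>0$ there are $c(\eps)>0$ and $T_0(\eps)$ such that, for every form $f$ as above,
\[
N_{f,0}(T)\ge c(\eps)N_f(T)\qquad\text{whenever } T\ge\max\{T_0(\eps),(N^4k)^{1+\eps}\}.
\]
This remains true if one only counts distinct zeros of odd order on the left.
\end{theorem}

There is no average over $f$ and no exceptional set. At larger heights we recover the explicit formula of \cite[Theorem 1]{Be}. Let $\mu_f$ be the convolution inverse of $\la$.

\begin{corollary}\label{cor1}
Let $\nu>0$ be fixed and assume \eqref{range} for $M=T^\nu$. Let $P$ be a smooth function on $[0,1]$ which vanishes near $0$, with $P(1)=1$, and take $x_a=y_a=\mu_f(a)P\big(\frac{\ln M/a}{\ln M}\big)$. For $\alpha,\beta\ll L^{-1}$ we have, uniformly in $f$,
\[
I_f(\alpha,\beta)=c(\alpha,\beta)\int_\R w(t)dt+O\Big(\frac{T\ln(Nk)}{L}\Big),
\]
where
\[
c(\alpha,\beta)=1+\frac{1-T^{-2(\alpha+\beta)}}{(\alpha+\beta)\ln M}\int_0^1\big(P'(u)-\alpha P(u)\ln M\big)\big(P'(u)-\beta P(u)\ln M\big)du .
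\]
\end{corollary}

\begin{corollary}\label{cor2}
There is an absolute constant $A_0$ such that $N_{f,0}(T)\ge0.089\,N_f(T)$ for every form $f$ as above and every $T\ge(Nk)^{A_0}$.
\end{corollary}

\begin{remark}
If $f$ is fixed, Proposition \ref{off} below and \cite[Proposition 4]{Be} give \cite[Theorem 1]{Be} exactly as it is stated there, with a polynomial $P$, for all $\nu<1/4$.
\end{remark}

\begin{remark}
We do not pass the length $T^{1/4}$, and we do not reach the heights $T\asymp k$. At these heights, the off-diagonal term for $M=1$ is essentially $T$ times a combination of the periods $\langle y^k|f|^2,u_j\rangle$ of the mass equidistribution problem. For an individual form, the unconditional bounds \cite{HS} for these periods save only a power of $\ln k$. The exponent of $N$ has not been optimised.
\end{remark}

Let us describe the proofs and their sources. We expand the shifted convolution sums spectrally, following Good \cite{Go2} and Sarnak \cite{Sa}. A direct use of Bessel's inequality would bring in the $L^4$-norm of $y^{k/2}f$, for which no bound $k^\eps$ is at our disposal. Instead, we average over a hyperbolic ball and regroup the four copies of $f$ (Lemma \ref{ball}). Such regroupings underlie the spectral identities of Reznikov \cite{Re} and of Michel and Venkatesh \cite{MV}. Here the regrouping removes the $L^4$-norm and produces $kM^3$ rather than $kM^4$. It also absorbs the part of the exceptional spectrum which is left over by the theorem of Deshouillers and Iwaniec on averages over the level. Such averages were used for the fourth moment of $\zeta$ by Watt \cite{Wa}.

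In Theorem \ref{th2}, the mollifier is so short compared with $k$ that we have no control on the distribution of the numbers $\la(p)$ which it involves. We therefore turn to Selberg's method, which tolerates constant losses, and we arrange it so that the unknown Euler product cancels.

\paragraph*{Notations}
No implied constant depends on $f$. The number $\eps>0$ is small, $A$ is arbitrarily large, and $B$ is an absolute constant which may change from line to line. We write $X\pl Y$ for $X\ll_\eps T^{O(\eps)}Y$. A quantity is negligible if it is $O_A(T^{-A})$. Condition \eqref{range} is always in force, so that $N^4k\le T^{1-\eta}$.

\section{Review on primitive cusp forms and their $L$-functions}

The general facts in this section can be found in \cite[Chapters 5 and 14]{IK}. We have $|\la(n)|\le\tau(n)$, and $\Lambda(f,s)=L_\infty(s)L(f,s)$ satisfies $\Lambda(f,s)=\pm\Lambda(f,1-s)$. Put
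\[
\RS(s)=\sum_{n\ge1}\frac{\la(n)^2}{n^s}=\frac{\zeta(s)L(\mathrm{Sym}^2f,s)}{\zeta(2s)\prod_{p|N}(1+p^{-s})},\qquad r=\operatorname*{Res}_{s=1}\RS(s).
\]
The convexity bound gives
\begin{equation}\label{convex}
r\ll(Nk)^\eps,\qquad \RS(s)\ll(Nk)^{\frac12+\eps}|s|^2\quad(\tfrac12+\eps\le\Re s\le\tfrac34).
\end{equation}
For coprime $a,b$, the Hecke relations give $\sum_n\la(an)\la(bn)n^{-s}=\RS(s)E_{ab}(s)$. Here $E_n(s)$ is multiplicative in $n$ and
\[
E_{p^\ell}(s)=\frac{\la(p^\ell)-\chi_0(p)\la(p^{\ell-2})p^{-s}}{1+\chi_0(p)p^{-s}}\qquad(\ell\ge1),
\]
where $\chi_0$ is the trivial character modulo $N$ and $\la(p^{-1})=0$. With $a'=a/(a,b)$ and $b'=b/(a,b)$, we get
\begin{equation}\label{M}
\M(\alpha,\beta)=\RS(1+\alpha+\beta)\sum_{a,b\le M}\frac{x_ay_b}{\sqrt{ab}}\,\frac{E_{a'b'}(1+\alpha+\beta)}{a'^{\,\frac12+\beta}\,b'^{\,\frac12+\alpha}} .
\end{equation}

Near $s=1$, we measure $\RS$ against the quantity
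\[
\Pi=\exp\Big(\sum_{p\le T}\frac{\la(p)^2}p\Big),
\]
about which we only know that $1\le\Pi\ll L^4$.

\begin{lemma}\label{euler}
\emph{(i)} If $\Re z\ge1/L$, then $\sum_p\la(p)^2p^{-1-z}=\ln\Pi+O(\ln(2+|z|L))$.

\emph{(ii)} Let $X=NkT^{\eta/4}$. Then $r\ll\Pi/L$, and $\RS(1+z)\ll\Pi X^{|\Re z|}$ for $1/L\le|z|\le1/4$.
\end{lemma}

\begin{proof}
(i) The primes $p>T$ contribute $O(1)$. For $p\le T$, use $\la(p)^2\le4$ and $|p^{-z}-1|\le\min(2,|z|\ln p)$.

(ii) Mellin inversion and \eqref{convex} give
\[
\sum_n\frac{\la(n)^2}{n^{1+z}}e^{-n/X}=\RS(1+z)+r\,\Gamma(-z)X^{-z}+O(X^{|\Re z|}).
\]
Since $X\le T$, the left-hand side is $\ll X^{|\Re z|}\RS(1+1/L)\ll X^{|\Re z|}\Pi$. The choice $z=1/L$ yields the bound for $r$, and the bound for $\RS(1+z)$ follows.
\end{proof}

Let
\[
F(z)=\frac{(4\pi y)^{k/2}}{\Gamma(k)^{1/2}}\sum_{n\ge1}\la(n)n^{\frac{k-1}2}e^{2i\pi nz},
\]
and denote also by $F$ its usual lift to $\Gamma_0(N)\backslash\mathrm{SL}_2(\R)$. \emph{All inner products are taken with respect to invariant probability measures.} Thus they do not depend on the congruence subgroup used to compute them, and $\|F\|^2=r$ by the Rankin--Selberg method. We normalise the raising operator $\mathbf R$ so that $\|\mathbf R\phi\|^2=(\lambda+\frac\kappa2(\frac\kappa2+1))\|\phi\|^2$ when $\phi$ has weight $\kappa$ and Laplace eigenvalue $\lambda$. Since $F$ is a lowest weight vector,
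\begin{equation}\label{lowest}
\mathbf R\overline F=0,\qquad\|\mathbf R^nF\|^2=r\prod_{j<n}(j+1)(k+j),\qquad
|\langle F(\cdot\,g_1),F(\cdot\,g_2)\rangle|=\frac{r}{\cosh^k\frac12d(g_1i,g_2i)},
\end{equation}
where $d$ is the hyperbolic distance and products start at $j=0$.

\begin{lemma}\label{mass}
The integral of $|F|^2y^{-2}dx\,dy$ over any hyperbolic ball of radius $1$ is $\pl N$. Moreover $\|F\|_\infty^2\pl Nk$ and $\|\mathbf RF\|_\infty^2\pl Nk^2$.
\end{lemma}

\begin{proof}
The function $|F|$ is invariant under $\Gamma_0(N)$ and the Atkin--Lehner operators. As $N$ is square-free, we may suppose that the centre has imaginary part $y\ge\sqrt3/(2N)$, see \cite[Section 2]{HT}. By Parseval's identity in $x$, the integral is
\[
\ll\frac{1+y}{y}\sum_n\frac{\tau(n)^2}n\int_{4\pi ny/e}^\infty\frac{u^{k-1}e^{-u}}{\Gamma(k)}du\ll N\sum_n\frac{\tau(n)^2}n\min\Big(1,\frac{Nk}n\Big)\pl N .
\]
In the disc model around the centre, $|F|=(1-|\zeta|^2)^{k/2}|\sum a_n\zeta^n|$. The same integral is therefore $\gg|a_0|^2/k+|a_1|^2/k^2$. At the centre, $|F|=|a_0|$ and $|\mathbf RF|=|a_1|$, which gives the other two bounds.
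\end{proof}

For $\Gamma_0(q)$, let $(u_j)$ be an orthonormal basis of Maass cusp forms, with eigenvalues $\frac14+t_j^2$ and Fourier terms $\rho_j(h)\sqrt yK_{it_j}(2\pi|h|y)e^{2i\pi hx}$. To shorten formulas, \emph{a sum over $j$ also includes the integral over the Eisenstein spectrum}. An index is exceptional if $t_j=i\vartheta_j$ with $\vartheta_j>0$, and then $\vartheta_j\le\theta$ by \cite{Ki}. In our normalisation, Theorems 2 and 7 of Deshouillers and Iwaniec \cite{DI} read as follows: for $K,H,Q,Y\ge1$,
\begin{align}
\sum_{t_j\in[-K,K]}\frac1{\cosh\pi t_j}\Big|\sum_{h\le H}a_h\rho_j(\pm h)\Big|^2&\ll(qH)^\eps(qK^2+H)\sum_{h\le H}|a_h|^2,\label{DI2}\\
\sum_{q\le Q}\ \sum_{j\text{ exceptional}}Y^{2\vartheta_j}\Big|\sum_{h\le H}\rho_j(\pm h)\Big|^2&\ll(QH)^\eps Q\big(Q+H+\sqrt{HY}\big)H.\label{DI7}
\end{align}

\section{Uniform mollified second moment}

We prove here Theorem \ref{th1} and Corollary \ref{cor1}. By \eqref{M}, the poles of the two main terms at $\alpha+\beta=0$ cancel. By the maximum principle, we may thus assume $|\alpha+\beta|\ge1/L$, after enlarging $C$ and allowing $|\alpha|,|\beta|\le2$. Put
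\begin{gather*}
G(z)=e^{z^2}\Big(1-\frac{4z^2}{(\alpha+\beta)^2}\Big),\qquad
g(z,t)=\frac{L_\infty(\frac12+\alpha+z+it)L_\infty(\frac12+\beta+z-it)}{L_\infty(\frac12+\alpha+it)L_\infty(\frac12+\beta-it)},\\
V_{\alpha,\beta}(x,t)=\frac1{2i\pi}\int_{(1)}g(z,t)x^{-z}G(z)\frac{dz}z,\qquad \q(t)=\frac{\sqrt N}{2\pi}\Big|\frac k2+it\Big| .
\end{gather*}
Let $t\asymp T$, so that $\q(t)\asymp\sqrt NT$. We apply Stirling's formula at the points $\frac k2\pm it$, and Cauchy's formula in $t$. On a fixed line $\Re z=\sigma\ge-1/3$, this gives
\begin{equation}\label{stirling}
t^j\partial_t^jg(z,t)\ll L^j(\sqrt NT)^{2\sigma}\quad(|z|\le L),\qquad
X_{\alpha,\beta,t}=\q(t)^{-2(\alpha+\beta)}\Big(1+O\Big(\frac{|\alpha|+|\beta|}T\Big)\Big),
\end{equation}
and $t^j\partial_t^jX_{\alpha,\beta,t}\ll1$. The range $|z|>L$ is always negligible, because $g(z,t)\ll T^{O(1)}e^{4|z|}$.

For coprime $a$ and $b$, consider
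\begin{equation}\label{afe}
\sum_{m,n\ge1}\frac{\la(m)\la(n)}{m^{\frac12+\alpha}n^{\frac12+\beta}}\int_\R w(t)\Big(\frac{am}{bn}\Big)^{-it}V_{\alpha,\beta}(mn,t)dt=I^{D}_{a,b}+I^{ND}_{a,b},
\end{equation}
where the two parts correspond to $am=bn$ and $am\ne bn$. By the approximate functional equation \cite[Lemma 1]{Be}, the moment twisted by $(a/b)^{-it}$ is the sum of \eqref{afe} and of the same expression with $(w,\alpha,\beta)$ replaced by $(wX_{\alpha,\beta,t},-\beta,-\alpha)$. The new weight satisfies \eqref{w}, so it is enough to study \eqref{afe}.

\subsection{Evaluation of the off-diagonal term}

Let $1\le D\le M^2$ and
\[
W=D^2+kD^{3/2},
\]
so that $W\le N^{-4}T^{1-\eta}$. We write $\sum^*$ for a sum over coprime pairs $(a,b)$ with $D/2<ab\le D$.

\begin{proposition}\label{off}
We have $\displaystyle D^{-1/2}\sum\nolimits^*|I^{ND}_{a,b}|\pl N^{3/2}\,T\,(W/T)^{\frac12-\theta}$.
\end{proposition}

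\subsubsection{Initial lemmas}

For a function $\phi$ on $\mathrm{SL}_2(\R)$, put $\phi^{[a]}(x)=\phi(\mathrm{diag}(a^{1/2},a^{-1/2})x)$. The product
\[
U_{a,b}=F^{[a]}\overline{F^{[b]}}=F(az)\overline{F(bz)}
\]
is a function on $\Gamma_0(Nab)\backslash\HH$, which decays rapidly at the cusps together with its derivatives. Let $c_j=\langle U_{a,b},u_j\rangle$ be its spectral coefficients.

Let $\mathcal B$ be the set of $g\in\mathrm{SL}_2(\R)$ such that $gi$ lies in the hyperbolic ball of centre $i$ and area $S$. Write $\mathbb E$ for the average over $g\in\mathcal B$, and set $\mathcal A_S\phi(x)=\mathbb E\,\phi(xg)$. The next lemma is the key estimate.

\begin{lemma}\label{ball}
For $T^{-2}\le S\le T$, we have
\[
\sum\nolimits^*\|\mathcal A_SU_{a,b}\|^2\pl\frac D{kS}+N\Big(1+\frac1S\Big)\sqrt D .
\]
\end{lemma}

\begin{proof}
For $g_1,g_2\in\mathcal B$, let $\Psi(x)=F(xg_1)\overline{F(xg_2)}$. This function has level $N$ and does not depend on $a,b$. Expanding the square and pairing the factors differently, we find
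\begin{equation}\label{regroup}
\|\mathcal A_SU_{a,b}\|^2=\mathbb E_{g_1,g_2}\langle\Psi^{[a]},\Psi^{[b]}\rangle .
\end{equation}
By \eqref{lowest}, the mean value of $\Psi$ contributes to \eqref{regroup} at most
\[
\frac{r^2}S\int_{\HH}\cosh^{-2k}\big(\tfrac12d(i,z)\big)\frac{dx\,dy}{y^2}=\frac{4\pi r^2}{(k-1)S}.
\]
This accounts for the first term.

We decompose the rest of $\Psi$ into its components $\Psi_\pi$ along the cuspidal and Eisenstein representations $\pi$ of $\mathrm{PGL}_2$ of conductor dividing $N$. The map $\Psi\mapsto\Psi^{[a]}$ is a right translation at the finite places. Let $n$ be the largest divisor of $ab$ prime to $N$. We bound the matrix coefficient trivially at the primes dividing $N$. At the other primes it is the spherical function, that is, the eigenvalue of the average over primitive matrices of determinant $n$. Hence
\[
|\langle\Psi_\pi^{[a]},\Psi_\pi^{[b]}\rangle|\le\|\Psi_\pi\|^2\,n^{-1/2}\sum_{e^2|n}e^{-1}|\lambda_\pi(n/e^2)| .
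\]
Next we use
\[
\sum_{n\le D}|\lambda_\pi(n)|^2\ll D\big(DN(1+|t_\pi|)\big)^\eps .
\]
For Maass forms this is an estimate of Iwaniec, see \cite[Section 2]{Mi}. In the other cases $|\lambda_\pi(n)|\le\tau(n)$.

The Casimir operator sends $\Psi$ to a combination, with coefficients $T^{O(1)}$, of products of translates of $F$, $\mathbf RF$ and their conjugates. By Lemma \ref{mass}, the components with $|t_\pi|>T^B$ thus have total norm $O(1/T)$ for a suitable $B$, and may be discarded. Each $n$ comes from $\pl1$ pairs $(a,b)$. So the remaining components contribute $\pl\sqrt D\,\mathbb E_{g_1,g_2}\|\Psi\|^2$ to the sum of \eqref{regroup} over $(a,b)$. Finally,
\[
\mathbb E_{g_1,g_2}\|\Psi\|^2=\big\|\mathcal A_S|F|^2\big\|^2\le r\,\big\|\mathcal A_S|F|^2\big\|_\infty\pl N(1+1/S)
\]
by Lemma \ref{mass}, since a ball of area $S$ is covered by $O(1+S)$ balls of radius $1$.
\end{proof}

For real $t$, put $\gamma(t)=\Gamma(k)/|\Gamma(k-\frac12+it)|$. This function is even, $\gamma(0)\asymp\sqrt k$, and for $t\ge0$
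\begin{equation}\label{gamma}
\frac{\gamma'(t)}{\gamma(t)}=\sum_{j\ge0}\frac t{(k-\frac12+j)^2+t^2}=\arctan\frac tk+O\Big(\frac1{k+t}\Big),\qquad 0\le\frac{\gamma'(t)}{\gamma(t)}\le\frac\pi2 .
\end{equation}

\begin{lemma}\label{periods}
Let $K\ge1$ and $S_0=1+\sqrt D/k$. Then
\[
\sum\nolimits^*\sum_{t_j\in[-K,K]}|c_j|^2\gamma(t_j)^2\pl K^B\,\frac{NW}D,\qquad
\sum\nolimits^*\sum_{j\ \mathrm{exceptional}}|c_j|^2S_0^{2\vartheta_j}\pl\frac{NW}{kD}.
\]
\end{lemma}

\begin{proof}
The operator $\mathcal A_S$ multiplies $u_j$ by $\mathbb E\,(\Im gi)^{\frac12+it_j}$. If $S\ge1$, then $\Im gi\gg1/S$ on $\mathcal B$, so this multiplier is $\gg S^{\vartheta_j-\frac12}$ for exceptional $j$. Lemma \ref{ball} with $S=S_0$ gives the second bound.

Suppose that $K\le\sqrt k$. Then $\gamma(t)^2\ll k$ on $[-K,K]$ by \eqref{gamma}. For the ball of radius $1/(3K)$ we have $S\asymp K^{-2}$, and the multiplier has modulus at least $1/3$ when $t_j\in[-K,K]$. Lemma \ref{ball} gives the first bound in this case.

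Now let $K>\sqrt k$, so that powers of $k$ are harmless. For a fixed form, estimates of the required kind are due to Good \cite{Go1}. We use raising operators, as in the conformal bootstrap \cite{KMP}. By \eqref{lowest}, $\mathbf R^nU_{a,b}=(\mathbf R^nF)^{[a]}\overline{F^{[b]}}$. Taking norms, we obtain for every $n\ge0$
\begin{equation}\label{raise}
\sum_j|c_j|^2p_n(t_j)\le r\|F\|_\infty^2\pl Nk,\qquad p_n(t)=\prod_{\ell<n}\frac{t^2+(\ell+\frac12)^2}{(\ell+1)(k+\ell)},
\end{equation}
and all terms are non-negative. For $t\ge1$ and $n=\lfloor t^2/k\rfloor$, comparison with an integral gives
\[
\ln p_n(t)=\int_0^{t^2/k}\ln\frac{t^2+u^2}{u(k+u)}\,du+O(\ln(k+t)).
\]
The integrand vanishes at $u=t^2/k$, so the derivative of the integral with respect to $t$ is $2\arctan(t/k)$. By \eqref{gamma}, $\gamma(t)^2\ll(k+t)^Bp_n(t)$. It remains to sum \eqref{raise} over $n\le K^2$ and over $(a,b)$, and to note that $D\le W/D$.
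\end{proof}

\subsubsection{Shifted convolution sums}

In $I^{ND}_{a,b}$, put
\[
h=am-bn,\qquad x=am+bn,\qquad v=h/x .
\]
By \eqref{stirling}, the terms with $mn>NT^{2+\eps}$ are negligible. So are those with $|v|>T^{\eps-1}$, after integrations by parts in $t$. We may therefore restrict to $0<|h|\le H=T^{2\eps}\sqrt{ND}$, and keep all $m,n$ for these $h$.

We write $V_{\alpha,\beta}$ as an integral over $\Re z=\eps$, $|z|\le L$. From now on $z$ is fixed, and we set
\[
\omega=\alpha+\beta+2z,\qquad \Phi(y)=\int_\R w(t)g(z,t)e^{-ity}dt .
\]
Then $\Re\omega=2\eps+O(1/L)$ and $y^j\Phi^{(j)}(y)\pl T(1+T|y|/L)^{-A}$. Apart from the factor $2^{1+\omega}a^{\alpha+z}b^{\beta+z}\pl1$, the coefficient of $\la(m)\la(n)$ is
\[
\sqrt{ab}\;x^{-1-\omega}\cdot(1+v)^{-\frac12-\alpha-z}(1-v)^{-\frac12-\beta-z}\,\Phi\Big(\ln\frac{1+v}{1-v}\Big).
\]
We replace the function of $v$ after the dot by $(1-v^2)^{\frac{k-1}2}\Phi(2v)$. Both are negligible for $|v|>T^{\eps-1}$. Otherwise they differ by $\pl T(|v|+kv^2+T|v|^3)\pl1$. For given $h$, the integer $x\ge T^{1-\eps}$ lies in one class modulo $ab$, so the replacement costs $\pl H/\sqrt{ab}\pl\sqrt N$. This is admissible, and we are left with
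\[
\mathcal O^\pm_{a,b}=\sqrt{ab}\sum_{1\le\pm h\le H}\ \sum_{am-bn=h}\la(m)\la(n)\,x^{-1-\omega}(1-v^2)^{\frac{k-1}2}\Phi(2v).
\]

The function $\widetilde\Phi(s)=\int_0^\infty\Phi(\pm2v)v^{\omega-s}dv$ is holomorphic for $\Re s<1+\Re\omega$. On any fixed line $\Re s=\sigma\le1+\eps$, integrations by parts give
\begin{equation}\label{mellin}
\widetilde\Phi(s)\pl T^\sigma(1+|s|)^{-A}.
\end{equation}
By Mellin inversion,
\[
\mathcal O^\pm_{a,b}=\sum_{1\le\pm h\le H}\frac1{2i\pi}\int_{(1+\eps)}\widetilde\Phi(s)|h|^{s-1-\omega}\mathcal D_h(s)ds,
\]
where $\mathcal D_h(s)=\sqrt{ab}\sum_{am-bn=h}\la(m)\la(n)(1-v^2)^{\frac{k-1}2}x^{-s}$.

Let $U_h(y)$ be the $h$-th Fourier coefficient of $U_{a,b}$. We compute $\int_0^\infty U_h(y)y^{s-2}dy$ first from the Fourier expansion of $F$, and then from the spectral expansion of $U_{a,b}$. For $\Re s>1$ this gives
\[
2(2\pi)^{1-s}\frac{\Gamma(s+k-1)}{\Gamma(k)}\mathcal D_h(s)=\frac{(\pi|h|)^{\frac12-s}}4\sum_jc_j\rho_j(h)\,\Gamma\Big(\frac{s-\frac12+it_j}2\Big)\Gamma\Big(\frac{s-\frac12-it_j}2\Big).
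\]
Consequently,
\begin{equation}\label{spectral}
\mathcal O^\pm_{a,b}=\frac1{16\sqrt\pi}\sum_jc_j\,\mathcal L_j\,\mathcal J(t_j),\qquad
\mathcal L_j=\frac1{\sqrt{\cosh\pi t_j}}\sum_{h\le H}\frac{\rho_j(\pm h)}{h^{\frac12+\omega}},
\end{equation}
with
\[
\mathcal J(t)=\frac{\sqrt{\cosh\pi t}}{2i\pi}\int_{(1+\eps)}\widetilde\Phi(s)\frac{2^s\,\Gamma(k)}{\Gamma(s+k-1)}\Gamma\Big(\frac{s-\frac12+it}2\Big)\Gamma\Big(\frac{s-\frac12-it}2\Big)ds .
\]
The interchange of sum and integral is justified by \eqref{DI2}, \eqref{mellin} and Lemma \ref{periods}.

\begin{lemma}\label{transform}
For real $t$, we have $\mathcal J(t)\pl\sqrt T\gamma(t)(1+|t|)^{-A}$. For $0<\vartheta\le\theta$, we have $\mathcal J(i\vartheta)\pl\sqrt{kT}\,(T/k)^\vartheta$.
\end{lemma}

\begin{proof}
Let $s=\sigma+i\xi$. By Stirling's formula, $\Gamma(k)/\Gamma(s+k-1)\ll\gamma(\xi)(k+|\xi|)^{\frac12-\sigma}$. By \eqref{gamma},
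\[
\gamma(\xi)\,e^{\frac\pi2|t|-\frac\pi2\max(|\xi|,|t|)}\le\gamma(t).
\]
For real $t$ and away from the poles, the integrand times $\sqrt{\cosh\pi t}$ is therefore
\[
\pl\sqrt T\,\gamma(t)\Big(\frac{k+|\xi|}T\Big)^{\frac12-\sigma}(1+|\xi|)^{-A'}\prod_\pm(1+|\xi\pm t|)^{\frac\sigma2-\frac34}
\]
for every $A'$. If $|t|\le1$, we take $\sigma=\frac12+\eps$.

If $|t|>1$, we move the line to $\sigma=-A$, with $A$ an integer. As $k\le T$, the new integral satisfies the stated bound. The residues at $s=\frac12\pm it-2\ell$ are $\pl\sqrt T\gamma(t)(k/T)^{2\ell}|t|^{-A}$, by \eqref{mellin} and $\Gamma(\pm it-\ell)\ll e^{-\pi|t|/2}$.

For $t=i\vartheta$, we take $\sigma=\frac12+\vartheta+\eps$ and use $\gamma(\xi)\ll\sqrt k\,e^{\pi|\xi|/2}$.
\end{proof}

\subsubsection{Proof of Proposition \ref{off}}

We apply \eqref{DI2} with $q=Nab$, and \eqref{DI7} with $Q=ND$ and $Y=D^{3/2}$. Each level comes from $\pl1$ pairs $(a,b)$, the parameters $H$ and $\omega$ do not depend on the pair, and $H+\sqrt{HY}\pl ND$. After a partial summation in the second case, we get
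\[
\sum\nolimits^*\sum_{t_j\in[-K,K]}|\mathcal L_j|^2\pl K^2ND^2,\qquad
\sum\nolimits^*\sum_{j\text{ exceptional}}Y^{2\vartheta_j}|\mathcal L_j|^2\pl N^2D^2 .
\]
We split the real spectrum in \eqref{spectral} dyadically. By the Cauchy--Schwarz inequality and Lemmas \ref{periods} and \ref{transform}, its contribution to $\sum^*|\mathcal O^\pm_{a,b}|$ is
\[
\pl\sqrt T\,\Big(\frac{NW}D\Big)^{1/2}(ND^2)^{1/2}=N\sqrt{TWD}.
\]
For the exceptional spectrum, observe that $kS_0Y=W\le T$. Hence $(T/k)^{\vartheta_j}\le S_0^{\vartheta_j}Y^{\vartheta_j}(T/W)^\theta$, and the contribution is
\[
\pl\sqrt{kT}\Big(\frac TW\Big)^\theta\Big(\frac{NW}{kD}\Big)^{1/2}ND=N^{3/2}\sqrt{TWD}\,\Big(\frac TW\Big)^\theta .
\]
The proposition follows.\qed

\subsection{Evaluation of the diagonal term}

\subsubsection{Proof of Theorem \ref{th1}}

For coprime $a,b$,
\[
I^D_{a,b}=\int_\R\frac{w(t)}{2i\pi}\int_{(1)}g(z,t)\frac{(\RS E_{ab})(1+\alpha+\beta+2z)}{a^{\frac12+\beta+z}\,b^{\frac12+\alpha+z}}G(z)\frac{dz}z\,dt .
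\]
We move the line to $\Re z=-\frac14+\eps$. The pole of $\RS$ is cancelled by a zero of $G$, and the residues at $z=0$ add up to \eqref{M}. By \eqref{convex} and \eqref{stirling}, the new integral is $\pl N^{1/4}\sqrt{kT}(ab)^{-1/4}$. Its contribution is smaller than the bound of Proposition \ref{off}.

We take out the greatest common divisor of $a$ and $b$ in $I_f(\alpha,\beta)$ and split the remaining sum dyadically. The total error is
\[
\pl\max_{D\le M^2}N^{3/2}\,T\,(W/T)^{25/64}\le N^{\frac32-\frac{25}{16}}\,T^{1-\frac{25}{64}\eta}.
\]
This is $O(T^{1-\eta/3})$ for $\eps$ small enough.\qed

\subsubsection{Proof of Corollary \ref{cor1}}

For a smooth function $\varphi$ supported in $[-1,1]$ and $M'>1$, we have
\begin{equation}\label{fourier}
\varphi\Big(\frac{\ln a}{\ln M'}\Big)=\frac{\ln M'}{2i\pi}\int_{(\sigma)}\widetilde\varphi(s\ln M')a^{-s}ds,\qquad
\widetilde\varphi(s)=\int_\R\varphi(y)e^{sy}dy\ll\frac{e^{|\Re s|}}{(1+|s|)^A}.
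\end{equation}
This way of handling sieve weights is borrowed from \cite[Appendix D]{GT}.

We may again assume that $|\alpha+\beta|\ge1/L$, and we let $|\alpha|,|\beta|\le C/L$. Choose $\varphi$ with $\varphi(y)=P(1-y)$ on $[0,1]$. Inserting \eqref{fourier} in \eqref{M} and comparing Euler products, we get
\[
\M(\alpha,\beta)=\frac{(\ln M)^2}{(2i\pi)^2}\iint\frac{\RS(1+\alpha+\beta)\RS(1+u+v)}{\RS(1+\beta+u)\RS(1+\alpha+v)}\,\mathcal E\;\widetilde\varphi(u\ln M)\widetilde\varphi(v\ln M)\,du\,dv
\]
on the lines $\Re u=\Re v=(C+1)/L$. By Deligne's bound, the Euler product $\mathcal E=\mathcal E(\alpha,\beta,u,v)$ is holomorphic and absolutely bounded when the four real parts exceed $-1/10$. When the four variables are equal and positive, $\mathcal E=\sum_n(\mu_f*\la)(n)^2n^{-1-2u}=1$, as in \cite[Lemma 7]{Be}. Thus $\mathcal E(0)=1$.

Let $\Xi$ be the product of $\mathcal E$ and the quotient of values of $\RS$. The powers of $\Pi$ cancel in Lemma \ref{euler}, so that $\Xi\ll(|u|L+|v|L)^B$.

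Since $N$ is square-free, $f$ has no complex multiplication. So $L(\mathrm{Sym}^2f,s)$ has a standard zero-free region without exceptional zero, see \cite{GHL} and \cite[Theorem 5.44]{IK}. Its logarithmic derivative is therefore $O(\ln Nk)$ for $|s-1|\le c/\ln(Nk)$, with $c>0$ absolute. Hence $\RS(1+z)=\frac rz(1+O(|z|\ln Nk))$ for $|z|\le c/\ln(Nk)$. Using the previous bound outside this disc, we find on the whole contour
\[
\Xi=\frac{(\beta+u)(\alpha+v)}{(\alpha+\beta)(u+v)}+O\Big(\frac{\ln Nk}L(|u|L+|v|L)^B\Big).
\]
We write $(u+v)^{-1}=\ln M\int_0^\infty M^{-(u+v)y}dy$ and invert the transforms:
\[
\M(\alpha,\beta)=\frac1{(\alpha+\beta)\ln M}\int_0^1(P'+\alpha P\ln M)(P'+\beta P\ln M)+O\Big(\frac{\ln Nk}L\Big).
\]
The main terms of $\M(\alpha,\beta)$ and $\M(-\beta,-\alpha)$ add up to $2\int_0^1PP'=1$. Since $X_{\alpha,\beta,t}=T^{-2(\alpha+\beta)}+O(L^{-1}\ln Nk)$, the corollary follows from Theorem \ref{th1}.\qed

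\section{Uniform proportion of zeros on the critical line}

The zero counting formula \cite[Theorem 5.8]{IK} gives, uniformly for $Nk\le T$,
\begin{equation}\label{count}
N_f(T)=\frac T\pi\ln(\sqrt NT)+O(T).
\end{equation}

\subsection{Proof of Theorem \ref{th2}}

We have $N^4k\le T^{1-2\eta}$ with $2\eta=\eps/(1+\eps)$. In this subsection, implied constants may depend on $\eta$. Put $M_0=T^{\eta/20}$, so that \eqref{range} holds for $M=M_0^2$.

Define the real numbers $\nu_f(a)$ by $\sum\nu_f(a)a^{-s}=L(f,s)^{-1/2}$. Deligne's bound gives $|\nu_f(a)|\le1$. Fix a real smooth $\varphi$ supported in $[-1,1]$ with $\varphi(0)=1$, and let
\[
b_a=\nu_f(a)\varphi\Big(\frac{\ln a}{\ln M_0}\Big),\qquad \phi(s)=\sum_ab_aa^{-s},\qquad Y(t)=Z(t)\,|\phi(\tfrac12+it)|^2 .
\]
Here $Z(t)$ is $\Lambda(f,\frac12+it)/|L_\infty(\frac12+it)|$, multiplied by $1$ or $i$ so as to be real.

By convexity, $L(f,s)\phi(s)^2\ll T^{3/4}$ for $\Re s\ge\frac12$ and $|\Im s|\le3T$. Moving the segment of integration to $\Re s=2$, we deduce
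\begin{equation}\label{first}
\int_{T/2}^T|Y(t)|dt\ge\Big|\int_{T/2}^TL(f,\tfrac12+it)\phi(\tfrac12+it)^2dt\Big|=\frac T2+O(T^{3/4}).
\end{equation}

For a complex number $z$, take
\[
x_a=y_a=\sum_{a_1a_2=a}b_{a_1}b_{a_2}(a_1/a_2)^{z/2},
\]
which is an even function of $z$. With these coefficients, \eqref{M} reads $\M(z/2,z/2)=\RS(1+z)\mathcal S(z)$, where $\mathcal S(z)$ is a finite sum. We call this product $\mathcal H(z)$.

\begin{lemma}\label{selberg}
The residue of $\mathcal H$ at $0$ is $O(1/L)$. For $1/L\le|z|\le1/4$,
\[
\mathcal H(z)\ll(|z|L)^B\,(NkT^{\eta/2})^{|\Re z|}.
\]
\end{lemma}

\begin{proof}
Let $|z|\le1/4$. We apply \eqref{fourier} to the four cut-off functions in $\mathcal S(z)$, on the line $\sigma=|\Re z|+1/L$. Let $s_1,\dots,s_4$ be the variables of integration after absorbing the shifts $\pm z/2$, so that $\Re s_i\ge\frac12|\Re z|+1/L$. The sum becomes an Euler product. Since $\nu_f(p)=-\la(p)/2$, its factor at $p$ is
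\[
1+\frac{\la(p)^2}p\Big(-\frac12\sum_{i=1}^4p^{-s_i-z/2}+\frac14\sum_{i=1}^2\sum_{j=3}^4p^{-s_i-s_j}\Big)+O(p^{-3/2}).
\]
The numbers $s_i+z/2$ and $s_i+s_j$ have real part at least $1/L$, and the eight coefficients add up to $-1$. By Lemma \ref{euler}(i), the product is $\ll\Pi^{-1}(2+|z|L+\sum|s_i|L)^B$. Integrating, we get
\[
\mathcal S(z)\ll\Pi^{-1}(2+|z|L)^BM_0^{4|\Re z|}.
\]
We conclude with Lemma \ref{euler}(ii), in which $\Pi$ appears to the opposite power.
\end{proof}

Let $u$ be real with $|u|\le1/10$, and put $z=iu$ and $\alpha=\beta=z/2$. Then
\[
Z(t+\tfrac u2)Z(t-\tfrac u2)=X_{\alpha,\beta,t}^{-1/2}L(f,\tfrac12+\alpha+it)L(f,\tfrac12+\beta-it),
\]
where the square root is continuous in $u$ and equals $1$ at $u=0$. Theorem \ref{th1} with the weight $wX_{\alpha,\beta,t}^{-1/2}$ gives, together with \eqref{stirling} and Lemma \ref{selberg},
\begin{equation}\label{corr}
\int_\R w(t)Y(t+\tfrac u2)Y(t-\tfrac u2)dt=\int_\R w(t)\big[\q(t)^z\mathcal H(z)+\q(t)^{-z}\mathcal H(-z)\big]dt+O(T^{1-\eta/3}).
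\end{equation}
The bracket is holomorphic at $z=0$ and bounded on $|z|=1/L$. Taking $u=0$, we obtain
\begin{equation}\label{second}
\int_{T/3}^{3T/2}Y(t)^2dt\ll T .
\end{equation}

Let $\delta=C_1/L$, where $C_1\ge1$ will be a large constant. Let $\kappa$ be the centred Gaussian density of variance $\delta^2$, restricted to $[-\frac1{20},\frac1{20}]$; the part removed is negligible. Put
\[
I(t)=\int\kappa(u)Y(t+u)du,\qquad J(t)=\int\kappa(u)|Y(t+u)|du .
\]
Take $w(t)=w_0(t/T)$, where $w_0\ge0$ is smooth, supported in $[\frac25,\frac75]$ and equal to $1$ on $[\frac12,1]$. We expand $\int wI^2$ and centre the variable $t$ between the two points. By \eqref{second}, the resulting translation of $w$ costs $O(1)$. Then \eqref{corr} yields
\[
\int_\R wI^2=\int_\R w(t)\int_{-i/10}^{i/10}\frac{e^{z^2/4\delta^2}}{2i\sqrt\pi\,\delta}\big[\q(t)^z\mathcal H(z)+\q(t)^{-z}\mathcal H(-z)\big]dz\,dt+O(T^{1-\eta/3}).
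\]
We indent the path at $0$. Then we move it to $\Re z=-\delta$ in the first term and to $\Re z=\delta$ in the second. The horizontal segments are negligible. One pole is crossed, and it contributes $O(1/(\delta L))=O(1/C_1)$ by Lemma \ref{selberg}. Since $NkT^{\eta/2}/\q(t)\ll T^{-\eta}$, the new vertical segments contribute $O(C_1^Be^{-\eta C_1})$ for large $T$. Hence, for $T$ large in terms of $\eta$ and $C_1$,
\begin{equation}\label{small}
\int_{T/2}^TI(t)^2dt\ll\frac T{C_1},
\end{equation}
with an implied constant independent of $C_1$.

Let $\mathcal T$ be the set of $t\in[T/2,T]$ such that $Z$ changes sign in $[t-3\delta,t+3\delta]$, and let $J_1$ be the part of $J$ coming from $|u|>3\delta$. Outside $\mathcal T$ we have $J-2J_1\le|I|$. The mass of $\kappa$ on $|u|>3\delta$ is less than $1/100$. By \eqref{first}, \eqref{second}, \eqref{small} and the Cauchy--Schwarz inequality,
\[
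\frac T3\le\int_{T/2}^T(J-2J_1)\le\int_{T/2}^T|I|+\int_{\mathcal T}J\ll\frac T{\sqrt{C_1}}+\sqrt{T|\mathcal T|}.
\]
For $C_1$ large enough in terms of $\eta$, this forces $|\mathcal T|\gg T$. One sign change accounts for a subset of $\mathcal T$ of measure at most $6\delta$. So $Z$ has $\gg TL$ sign changes in $[T/2,T]$, and the theorem follows from \eqref{count}.\qed

\subsection{Proof of Corollary \ref{cor2}}

Here $o(1)$ denotes a quantity which tends to $0$ with $L^{-1}\ln(Nk)$, uniformly in $f$. Fix $\nu<1/4$, $R>0$ and a real function $P$ as in Corollary \ref{cor1}. Let $Q(x)=\sum_jq_j(\frac12-x)^j$ be a real polynomial with $Q(0)=1$, $q_0\ne0$, and $q_j=0$ for even $j>0$. Put $\sigma_0=\frac12-\frac R{2L}$, $M=T^\nu$ and
\[
V(s)=\frac1{L_\infty(s)}\sum_j\frac{q_j}{(2L)^j}\Lambda^{(j)}(f,s),\qquad
\psi(s)=\sum_{a\le M}\frac{\mu_f(a)}{a^{s+\frac12-\sigma_0}}P\Big(\frac{\ln M/a}{\ln M}\Big).
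\]
In a fixed vertical strip and for $t\asymp T$, Stirling's formula shows that $V$ is obtained from $L(f,s)$ by the operator $Q(-\frac1{2L}\frac d{ds})$, after changing the coefficients of $Q$ by holomorphic functions which are $o(1)$.

We follow the counting argument of Levinson and Conrey \cite{Le,Co1,Co2}. On the critical line, $q_0\Lambda$ is the real part of $L_\infty V$, once both are multiplied by $1$ or $i$. By the argument principle, the number of zeros of $L(f,s)$ off the line with $T/2<t\le T$ is at most $2N_V+O(L)$, where $N_V$ counts the zeros of $V$ in this range with $\frac12\le\sigma\le\sigma_1$. Here $\sigma_1$ is a large constant. Littlewood's lemma and the concavity of the logarithm give
\[
\frac{\pi R}LN_V\le\frac T4\ln\Big(\frac2T\int_{T/2}^T|V\psi(\sigma_0+it)|^2dt\Big)+O(2^{-\sigma_1}T)+o(T).
\]
Both steps are uniform in $f$. Indeed, the horizontal sides are estimated by Jensen's formula, which only needs $V,\psi\ll T^{O(1)}$ and the fact that $V$ and $\psi$ are $1+O(2^{-\sigma_1})+o(1)$ on $\sigma=\sigma_1$.

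As in \cite{Yo}, we majorise the interval by a weight $w$ and differentiate the formula of Corollary \ref{cor1} at $\alpha=\beta=-R/(2L)$, using Cauchy's formula. With $\xi=\nu/2$ and $\mathbf w(y)=e^{Ry}Q(y)$, the mean square above is at most $\mathbf c+o(1)$, where
\begin{align*}
\mathbf c&=1+\frac1\xi\int_0^1\!\!\int_0^1\big(\mathbf w(y)P'(u)+\xi\mathbf w'(y)P(u)\big)^2du\,dy\\
&=\frac{1+\mathbf w(1)^2}2+\frac1\xi\int_0^1\mathbf w^2\int_0^1P'^2+\xi\int_0^1\mathbf w'^2\int_0^1P^2 .
\end{align*}
We sum over the dyadic intervals between $\sqrt T$ and $T$ and use \eqref{count}. Since $\sigma_1$ is arbitrary,
\[
\frac{N_{f,0}(T)}{N_f(T)}\ge1-\frac{\ln\mathbf c}R-o(1).
\]

By continuity and polynomial approximation, we may compute $\mathbf c$ with $\xi=1/8$, any smooth $P$ with $P(0)=0$ and $P(1)=1$, and any smooth $Q$ with $Q(0)=1$ and $Q(y)+Q(1-y)$ a non-zero constant. It is shown in \cite{CFKLT} that smoothed steps suit short mollifiers. We take
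\[
R=8,\qquad Q(y)=\frac{1+e^{-12}}{1+e^{24y-12}},\qquad P(u)=\frac{\sinh\mu u}{\sinh\mu},\qquad\mu=\sqrt{2/3}.
\]
Then $\mathbf w(1)=e^{-4}$, and Euler's beta integral gives
\[
\int_\R\mathbf w^2=(1+e^{-12})^2\,\frac{\pi e^8}{36\sqrt3},\qquad\int_\R\mathbf w'^2=\frac{128}3\int_\R\mathbf w^2 .
\]
As $\int_0^1(P'^2+\mu^2P^2)=\mu\coth\mu<1.213$ and $\frac{2\pi}{9\sqrt3}<0.4031$, we get
\[
\mathbf c\le\frac{1+e^{-8}}2+(1+e^{-12})^2\,\frac{2\pi e^8}{9\sqrt3}\,\mu\coth\mu<0.49\,e^8 .
\]
Therefore $1-\frac18\ln\mathbf c>-\frac18\ln0.49>0.0891$. This proves the corollary for $A_0$ large enough.\qed

\begin{thebibliography}{CFKLT}
\small
\bibitem[AF]{AF} L. Alp\"oge and R. Furman, \emph{More than two thirds of the zeta zeros are simple and on the critical line}, arXiv:2608.13637.
\bibitem[AT]{AT} N. Andersen and J. Thorner, \emph{Zeros of $\mathrm{GL}_2$ $L$-functions on the critical line}, Forum Math. 33 (2021); arXiv:2004.03581.
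\bibitem[Be]{Be} D. Bernard, \emph{Modular case of Levinson's theorem}, Acta Arith. 167 (2015); numbering as in arXiv:1404.6432.
\bibitem[Co1]{Co1} J. B. Conrey, \emph{Zeros of derivatives of Riemann's $\xi$-function on the critical line}, J. Number Theory 16 (1983).
\bibitem[Co2]{Co2} J. B. Conrey, \emph{More than two fifths of the zeros of the Riemann zeta function are on the critical line}, J. reine angew. Math. 399 (1989).
\bibitem[CFKLT]{CFKLT} J. B. Conrey, D. W. Farmer, C.-H. Kwan, Y. Lin and C. L. Turnage-Butterbaugh, \emph{Short mollifiers of the Riemann zeta-function}, arXiv:2508.11108.
\bibitem[DI]{DI} J.-M. Deshouillers and H. Iwaniec, \emph{Kloosterman sums and Fourier coefficients of cusp forms}, Invent. Math. 70 (1982).
\bibitem[Fa]{Fa} D. W. Farmer, \emph{Mean value of Dirichlet series associated with holomorphic cusp forms}, J. Number Theory 49 (1994).
\bibitem[GHL]{GHL} D. Goldfeld, J. Hoffstein and D. Lieman, \emph{An effective zero-free region}, Ann. of Math. 140 (1994).
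\bibitem[Go1]{Go1} A. Good, \emph{Cusp forms and eigenfunctions of the Laplacian}, Math. Ann. 255 (1981).
\bibitem[Go2]{Go2} A. Good, \emph{The square mean of Dirichlet series associated with cusp forms}, Mathematika 29 (1982).
\bibitem[GT]{GT} B. Green and T. Tao, \emph{Linear equations in primes}, Ann. of Math. 171 (2010).
\bibitem[Ha]{Ha} J. L. Hafner, \emph{Zeros on the critical line for Dirichlet series attached to certain cusp forms}, Math. Ann. 264 (1983).
\bibitem[HT]{HT} G. Harcos and N. Templier, \emph{On the sup-norm of Maass cusp forms of large level: II}, Int. Math. Res. Not. (2012).
\bibitem[HS]{HS} R. Holowinsky and K. Soundararajan, \emph{Mass equidistribution for Hecke eigenforms}, Ann. of Math. 172 (2010).
\bibitem[IK]{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc., 2004.
\bibitem[Ki]{Ki} H. Kim, \emph{Functoriality for the exterior square of $\mathrm{GL}_4$ and the symmetric fourth of $\mathrm{GL}_2$}, with Appendix 2 by H. Kim and P. Sarnak, J. Amer. Math. Soc. 16 (2003).
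\bibitem[KMP]{KMP} P. Kravchuk, D. Maz\'a\v c and S. Pal, \emph{Automorphic spectra and the conformal bootstrap}, Comm. Amer. Math. Soc. 4 (2024).
\bibitem[KRZ]{KRZ} P. K\"uhn, N. Robles and D. Zeindler, \emph{On mean values of mollifiers and $L$-functions associated to primitive cusp forms}, Math. Z. 291 (2019).
\bibitem[Le]{Le} N. Levinson, \emph{More than one third of zeros of Riemann's zeta-function are on $\sigma=1/2$}, Adv. Math. 13 (1974).
\bibitem[Mi]{Mi} P. Michel, \emph{The subconvexity problem for Rankin--Selberg $L$-functions and equidistribution of Heegner points}, Ann. of Math. 160 (2004).
\bibitem[MV]{MV} P. Michel and A. Venkatesh, \emph{The subconvexity problem for $\mathrm{GL}_2$}, Publ. Math. IH\'ES 111 (2010).
\bibitem[Re]{Re} A. Reznikov, \emph{Rankin--Selberg without unfolding and bounds for spherical Fourier coefficients of Maass forms}, J. Amer. Math. Soc. 21 (2008).
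\bibitem[Sa]{Sa} P. Sarnak, \emph{Estimates for Rankin--Selberg $L$-functions and quantum unique ergodicity}, J. Funct. Anal. 184 (2001).
\bibitem[Se]{Se} A. Selberg, \emph{On the zeros of Riemann's zeta-function}, Skr. Norske Vid. Akad. Oslo I, no. 10 (1942).
\bibitem[Wa]{Wa} N. Watt, \emph{Kloosterman sums and a mean value for Dirichlet polynomials}, J. Number Theory 53 (1995).
\bibitem[Yo]{Yo} M. P. Young, \emph{A short proof of Levinson's theorem}, Arch. Math. 95 (2010).
\end{thebibliography}

\end{document}
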